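\documentclass[11pt]{amsart}
\usepackage{amssymb,tikz-cd,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bfi}{\mathbf{i}}
\newcommand{\Dbar}{\overline{D}}
\newcommand{\DbarP}{\overline{D}{}^{+}}
\newcommand{\DbarM}{\overline{D}{}^{-}}
\newcommand{\Wbar}{\overline{\mathcal{W}}{}^{\lambda}_{\mu}}
\newcommand{\achi}{\chi^{\infty}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\Htop}{\mathrm{H}_{\mathrm{top}}}
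\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\modu}{\text{-}\mathrm{mod}}
\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Seq}{Seq}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{abstract}
A theorem of Leroux-Lapierre attaches to each module in category $\cO$ of a truncated shifted Yangian one rational function, computed in three ways: from the character of the module, from the Mirkovi\'c--Vilonen cycles in its characteristic cycle, and from a module over a cyclotomic KLR algebra. We give a short proof of that theorem at full strength. The geometric side becomes an induction on dimension in a graded commutative ring, and the KLR side becomes the convergence of one Riemann sum.
\end{abstract}

\title{A short proof of the asymptotic character theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
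\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Two bases of \texorpdfstring{$\C[N]$}{C[N]}}

Let $\fg$ be a simple, simply-laced complex Lie algebra and let $N$ be a maximal unipotent subgroup of the corresponding group. The ring $\C[N]$ carries the dual canonical basis, which consists of classes of simple modules over KLR algebras \cite{VV}. It also carries the Mirkovi\'c--Vilonen (MV) basis, which is indexed by cycles in the affine Grassmannian \cite{MV,BKK}. The two bases differ in general. One way to compare them is to apply the algebra map $\DbarM:\C[N]\to\C(\fh)$ of \cite{BKK}, which sends an MV basis vector to an equivariant multiplicity of its cycle.

\subsection{Truncated shifted Yangians and the comparison theorem}

A module $M$ in category $\cO$ of a truncated shifted Yangian gives an element of $\C[N]$ in two ways. Its characteristic cycle is a sum of MV cycles, and the equivalence of \cite{KTWWY} turns it into a module over a cyclotomic KLR algebra. Leroux-Lapierre \cite{LL} proved that these two elements have the same image under $\DbarM$. Up to a change of sign, the image is a limit of the character of $M$, which he calls the \emph{asymptotic character}. The characteristic cycle map appears again in \cite{KLLPW}, but we know of no other proof of the theorem.

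For the geometric side, \cite[Sections~3--4]{LL} develops category $\cO$ for filtered algebras under twelve hypotheses and verifies them for Yangians, using $B$-algebras and the product monomial crystal. It then controls Gelfand--Kirillov dimension, with input from \cite{KWWY}, and applies the theory of equivariant Hilbert polynomials. For the KLR side, \cite[Section~5.5]{LL} splits the Gelfand--Tsetlin weights into three families, subdivides these, and sums a generating series for each piece.

\subsection{Computing the two limits}

We keep the plan of \cite{LL}, which is to compare each side with the asymptotic character. The steps just listed are replaced by two observations.
\begin{enumerate}
\item For a simple module $M$, the associated graded module is cyclic, so it is itself a graded ring. Its degree zero part is the highest weight space, namely $\C$. Over such a ring, the leading term of a character and the equivariant multiplicity obey the same recursion when one cuts by a homogeneous function.
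\item The multiplicity formula of \cite{KTWWY} has a denominator which is the order of a stabilizer. It disappears when one sums over ordered tuples instead of multisets. The rescaled character is then a single Riemann sum of a bounded function, and the limit does not see the exceptional weights.
\end{enumerate}

The link between characters and equivariant multiplicities is classical \cite{Jos,Ros}, see also \cite[Section~6.6]{CG}. We prove what we need by the Hilbert--Serre induction. The filtration in (1) is the highest weight filtration of \cite{LL}. In (2), the passage to ordered tuples is a numerical version of the passage to the flag Yangian in \cite{KTWWY}. Related integrals over simplices occur in \cite{Knu} and \cite[Sections~8 and~11]{BKK}.

The results we quote all predate \cite{LL} and are inputs there as well. They are the constructions of the objects and maps in the theorem, two basic rules for equivariant multiplicities, and two formulas of \cite{BKK}. From \cite{LL} we take only definitions and conventions.

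\subsection{Outline of the paper}

{\it Section \ref{sec:MV}} recalls the map $\DbarM$ and MV cycles. {\it Section \ref{sec:graded}} computes the leading term of the character of a graded module. {\it Section \ref{sec:Y}} applies this to Yangians and proves the left half of the theorem. {\it Section \ref{sec:KLR}} proves the right half, and {\it Section \ref{sec:main}} combines the two. The result is the main theorem of \cite[Section~6.1]{LL}.

\begin{theorem*}[Theorem \ref{thm:main}]
Let $\lambda$ be a dominant weight, $\mu$ a weight of $V(\lambda)$, and $\bR$ an integral set of parameters of level $\lambda$. Then the following diagram commutes.
\begin{equation}\label{eq:main}
\begin{tikzcd}[column sep=2.2em,row sep=1.3em]
\Htop\big((\Wbar)_-\big)\arrow[d,"\psi_\lambda"'] & K_0(\cO^\lambda_\mu(\bR))\arrow[l,"\CC"']\arrow[r,"\Theta_{\cyc}"]\arrow[dd,"\varsigma\circ\achi"'] & K_0(R^\lambda_{\lambda-\mu}\modu)\arrow[d,"\gamma"]\\
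\C[N]_{-(\lambda-\mu)}\arrow[dr,"\DbarM"'] & & \C[N]_{-(\lambda-\mu)}\arrow[dl,"\DbarM"]\\
& \C(\fh) &
\end{tikzcd}
\end{equation}
\end{theorem*}

\subsection{Lie-theoretic notation}

Let $\fh\subset\fg$ be a Cartan subalgebra, with simple roots $\alpha_i$, fundamental weights $\varpi_i$ and Chevalley generators $e_i\in\mathfrak n=\operatorname{Lie}N$, for $i\in I$. We write $i\sim j$ for adjacent vertices and fix parities $\pi_i\in\{0,1\}$ with $\pi_i\neq\pi_j$ when $i\sim j$. The invariant form with $(\alpha_i,\alpha_i)=2$ identifies roots with coroots, and $\fg$ with its Langlands dual. Let $G$ be the adjoint group. The character lattice of its maximal torus $T$ is the root lattice $Q$, with positive cone $Q_+$.

Throughout, $\lambda$ and $\mu$ are as in the theorem, and
\[
\lambda=\sum_i\lambda_i\varpi_i,\qquad \mu=\sum_i\mu_i\varpi_i,\qquad \nu=\lambda-\mu=\sum_i m_i\alpha_i,\qquad d=\sum_i m_i .
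\]
An \emph{integral set of parameters} of level $\lambda$ is a tuple $\bR=(R_i)_{i\in I}$, where $R_i$ is a multiset of $\lambda_i$ integers of parity $\pi_i$. A \emph{GT-weight} is a tuple $\bS=(S_i)_{i\in I}$, where $S_i$ is a multiset of $m_i$ integers of parity $\pi_i$. We let $\sigma(\bS)$ be the product of the factorials of all multiplicities in all the $S_i$.

The character of a graded space $V=\bigoplus_{\xi\in\fh^*}V(\xi)$ is $\chi(V)=\sum_\xi\dim V(\xi)\,e^\xi$. The involution $\varsigma$ of $\C(\fh)$ is given by $(\varsigma f)(h)=f(-h)$. The cone
\[
\fh_+=\{h\in\fh\;;\;\alpha_i(h)\in\R_{>0}\text{ for all }i\}
\]
is Zariski dense in $\fh$, so a rational function is determined by its values there.

\section{MV cycles and the \texorpdfstring{$\Dbar$}{D-bar} map}\label{sec:MV}

This section contains only quoted material.

\subsection{The \texorpdfstring{$\Dbar$}{D-bar} map}

For regular $h\in\fh$, let $n_h\in N$ be the unique element with $\Ad(n_h)h=h+\sum_ie_i$. The map $\DbarM$ is defined by $\DbarM(f)(h)=f(n_h)$. Let $\Seq(\nu)$ be the set of words $\bfi=(i_1,\dots,i_d)$ with $\sum_k\alpha_{i_k}=\nu$, and put
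\[
\DbarP_{\bfi}=\prod_{k=1}^d\frac{1}{\alpha_{i_1}+\dots+\alpha_{i_k}} .
\]
Write $\langle x,f\rangle=(x\cdot f)(1)$ for the pairing of $U(\mathfrak n)$ with $\C[N]$. After reversing words, \cite[Proposition~8.4]{BKK} states that
\begin{equation}\label{eq:Dbar}
\DbarM(f)=\sum_{\bfi\in\Seq(\nu)}\langle e_{i_d}\cdots e_{i_1},f\rangle\;\varsigma(\DbarP_{\bfi})\qquad\text{for }f\in\C[N]_{-\nu}.
\end{equation}

\subsection{Equivariant multiplicities}

Let $o$ be a fixed point of a $T$-scheme of finite type, such that $0$ is not a weight of the Zariski tangent space at $o$. An irreducible closed $T$-stable subvariety $X$ has an equivariant multiplicity $\epsilon_o(X)\in\C(\fh)$, which depends only on a $T$-stable neighbourhood of $o$ in $X$. We extend $\epsilon_o$ linearly to cycles. It satisfies
\begin{equation}\label{eq:rules}
\epsilon_o(\{o\})=1\qquad\text{and}\qquad \epsilon_o(\dv f)=\beta\cdot\epsilon_o(X)
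\end{equation}
whenever $f$ is a non-zero regular function on $X$ with $f(tx)=\beta(t)f(x)$ for all $t\in T$ \cite[Theorems~2.1 and~4.2]{Bri}. The sign is the usual one: at a smooth point, $\epsilon_o(X)$ is the inverse of the product of the tangent weights.

\subsection{MV cycles}

In the affine Grassmannian of $G$, let $\overline{\Gr^\lambda}$ be the spherical Schubert variety. Let $S^\mu_-$ be the $N_-(\!(z)\!)$-orbit of the point $L_\mu$, which is the only $T$-fixed point of this orbit. The intersection $\overline{\Gr^\lambda}\cap S_-^\mu$ has pure dimension $d$ \cite[Theorem~3.2]{MV}. Its irreducible components $Z$ are open in their closures, which are the MV cycles of type $\lambda$ and weight $\mu$.

The classes $[Z]$ form a basis of the top Borel--Moore homology group $\Htop(\overline{\Gr^\lambda}\cap S^\mu_-)$. The geometric Satake isomorphism, normalized as in \cite{BKK}, makes them a basis of $V(\lambda)_\mu$. The embedding $\psi_\lambda:V(\lambda)_\mu\to\C[N]_{-\nu}$, given by $\psi_\lambda(v)(n)=v_\lambda^*(nv)$, sends them to MV basis vectors.

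\begin{theorem}[{\cite[Theorem~1.4]{BKK}}]\label{thm:BKK}
For each component $Z$, one has $\DbarM(\psi_\lambda[Z])=\epsilon_{L_\mu}(Z)$.
\end{theorem}

In \cite{BKK} this is stated for the translate of $\overline Z$ by $-\lambda$. The translation commutes with $T$, so the two statements agree.

\section{Asymptotic characters of graded modules}\label{sec:graded}

Call a commutative $\C$-algebra $C$ \emph{conical} if it is finitely generated, graded by $-Q_+$, and satisfies $C(0)=\C$. We let $T$ act on $\Spec C$ so that $f(tx)=\beta(t)f(x)$ for $f\in C(\beta)$. There is a unique fixed point $o$, and the tangent weights at $o$ lie in $-Q_+\setminus\{0\}$. If $V$ is a finitely generated graded $C$-module whose support has dimension at most $k$, put
\[
[V]_k=\sum_{\dim X=k}\operatorname{length}(V_X)\,[X],
\]
where $V_X$ is the stalk at the generic point of the irreducible subvariety $X$.

\begin{lemma}\label{lem:graded}
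For such a module $V$, the series $\chi(V)$ converges on $\fh_+$ and extends to a meromorphic function on $\fh$. Moreover,
\[
\lim_{n\to\infty}n^{-k}\,\chi(V)(h/n)=\epsilon_o([V]_k)(-h)
\]
for all $h$ outside finitely many hyperplanes, none of which meets $\fh_+$.
\end{lemma}

\begin{proof}
We use induction on $k$. Both sides are additive in short exact sequences. Neither changes when the grading is shifted by $\eta$, because $e^{\eta(h)/n}\to1$. Since $Q$ is torsion-free, $V$ has a finite filtration whose subquotients are shifts of quotients of $C$ by homogeneous primes. We may therefore assume that $V=\C[X]$, where $X$ is irreducible and $T$-stable.

If $X=\{o\}$, then $\chi(V)=1$, and both sides equal $1$ for $k=0$ and $0$ for $k>0$. Otherwise $k\geq1$, and there is a non-zero $f\in\C[X]$ of some degree $-\beta$ with $\beta\in Q_+\setminus\{0\}$. As $f$ is not a zero divisor, the support of $V/fV$ has dimension $\dim X-1$, and
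\[
\chi(V)=\frac{\chi(V/fV)}{1-e^{-\beta}},\qquad \epsilon_o([V]_k)=\frac{\epsilon_o([V/fV]_{k-1})}{-\beta}.
\]
The second equality is \eqref{eq:rules} if $\dim X=k$, and it reads $0=0$ if $\dim X<k$. Since $n(1-e^{-\beta(h)/n})\to\beta(h)$, the claims for $(V/fV,k-1)$ imply those for $(V,k)$, once we also exclude the hyperplane $\beta=0$.
\end{proof}

\section{Truncated shifted Yangians}\label{sec:Y}

This section defines the maps $\CC$ and $\achi$, and proves that the left half of \eqref{eq:main} commutes.

\subsection{The algebra and its filtration}\label{ss:algebra}

The truncated shifted Yangian $Y=Y^\lambda_\mu(\bR)$, normalized with $\hbar=2$, is generated by elements $e_{i,r}$ and $f_{i,r}$ for $r\geq1$, and by the commuting coefficients of the series
\[
h_i(u)=u^{\mu_i}+\sum_{p>-\mu_i}h_{i,p}u^{-p}.
\]
The map $\alpha_i^\vee\mapsto\frac12h_{i,1-\mu_i}$ sends $\fh$ into $Y$, and the adjoint action of $\fh$ grades $Y$ by $Q$. We quote three facts.

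\begin{enumerate}
\item[(Y1)] For each positive root $\beta$ and each $r\geq1$, there are PBW variables $e_{\beta,r}$ and $f_{\beta,r}$ of weights $\beta$ and $-\beta$. They are iterated commutators of the $e_{i,s}$ and of the $f_{i,s}$ respectively. Put
\[
\deg f_{\beta,r}=r,\qquad \deg h_{i,p}=p+\mu_i,\qquad \deg e_{\beta,r}=r+(\beta,\mu).
\]
Let $F^kY$ be the span of the ordered monomials $f\cdots f\,h\cdots h\,e\cdots e$ of degree at most $k$. This is an exhaustive algebra filtration \cite[Corollary~3.15, Proposition~5.7]{FKPRW}.

\item[(Y2)] The algebra $\gr Y$ is the coordinate ring of the generalized affine Grassmannian slice $\Wbar$, an affine $T$-variety \cite[Theorem~4.7]{KPW}. An element of weight $\beta$ is a function satisfying $f(tx)=\beta(t)f(x)$.

\item[(Y3)] The repelling set $(\Wbar)_-$ is the common zero locus of the functions whose weight has positive height. As a $T$-variety, it is isomorphic to $\overline{\Gr^\lambda}\cap S^\mu_-$ \cite[Lemma~2.8, Theorem~3.1]{Kry}. We identify the two.
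\end{enumerate}

The filtration in (Y1) belongs to the splitting $\mu=\mu+0$. Any other splitting changes degrees by a linear function of the weight, which affects nothing below.

\subsection{Category \texorpdfstring{$\cO$}{O}}

Let $Y_{\geq0}$ be the sum of the weight spaces of $Y$ of non-negative height. The category $\cO^\lambda_\mu(\bR)$ consists of the finitely generated $Y$-modules on which $Y_{\geq0}$ acts locally finitely. Its objects are graded by their generalized $\fh$-weight spaces. They have finite length, since the category is equivalent to modules over a finite-dimensional algebra (Theorem \ref{thm:KTWWY}).

A simple object $M$ is generated by a \emph{highest weight vector} $v$, that is, a common eigenvector of the $h_{i,p}$ which is killed by all $e_{i,r}$. To find one, take a non-zero finite-dimensional $Y_{\geq0}$-stable subspace, and choose a common eigenvector in one of its weight spaces of maximal height. We filter $M$ by $F^kM=F^kY\cdot v$.

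\begin{lemma}\label{lem:cyclic}
Let $M$ be simple, and let $\xi$ be the weight of $v$. Then $\gr M$ is isomorphic, as a $\gr Y$-module, to a conical quotient algebra $C$ of $\C[\Wbar]$. It satisfies $\chi(M)=e^\xi\chi(C)$, and its support lies in $(\Wbar)_-$.
\end{lemma}

\begin{proof}
An ordered monomial containing an $e$ kills $v$, and each $h_{i,p}$ rescales $v$. Hence the weights of $M$ lie in $\xi-Q_+$, and $M(\xi)=\C v$.

The $f$'s and $h$'s have positive degree, so a monomial of negative degree contains an $e$. Hence $F^{-1}M=0$. The filtration is also exhaustive and compatible with weights, so $M$ and $\gr M$ have the same weight multiplicities.

The class of $v$ generates $\gr M$. Thus $\gr M\simeq C$, where $C$ is the quotient of $\gr Y$ by a $Q$-homogeneous ideal, and $\dim C(\beta)=\dim M(\xi+\beta)$ for all $\beta$. By the first paragraph, $C$ is conical. In particular, every function whose weight has positive height is zero in $C$.
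\end{proof}

\subsection{Characteristic cycles and asymptotic characters}

Since $(\Wbar)_-$ has dimension $d$, Lemma \ref{lem:cyclic} lets us define
\[
\CC:K_0(\cO^\lambda_\mu(\bR))\to\Htop\big((\Wbar)_-\big),\qquad \CC(M)=[\gr M]_d\quad\text{for }M\text{ simple}.
\]
This is the characteristic cycle map of \cite{LL}. The \emph{asymptotic character} of an object $M$ is
\[
\achi(M)(h)=\lim_{n\to\infty}n^{-d}\,\chi(M)(h/n).
\]
Outside its domain of convergence, $\chi(M)$ is understood by meromorphic continuation. The existence of this continuation and of the limit is part of the next statement.

\begin{theorem}\label{thm:left}
For every object $M$ of $\cO^\lambda_\mu(\bR)$, the limit $\achi(M)$ exists on $\fh_+$ and at every generic point of $\fh$. It is a rational function, and
\[
\varsigma(\achi(M))=\DbarM\big(\psi_\lambda\CC(M)\big).
\]
\end{theorem}

\begin{proof}
By additivity, we may assume that $M$ is simple. Let $C$ be as in Lemma \ref{lem:cyclic}. The fixed point of $\Spec C$ lies in $S^\mu_-$, so it is $L_\mu$. Lemma \ref{lem:graded}, with $V=C$ and $k=d$, gives $\varsigma(\achi(M))=\epsilon_{L_\mu}(\CC(M))$. Now apply Theorem \ref{thm:BKK} to each component.
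\end{proof}

\section{KLR algebras}\label{sec:KLR}

This section recalls the maps $\Theta_{\cyc}$ and $\gamma$, and proves that the right half of \eqref{eq:main} commutes.

\subsection{Gelfand--Tsetlin weight spaces}

In $Y$, one has
\[
h_i(u)=\prod_{c\in R_i}(u-c)\cdot\frac{\prod_{j\sim i}A_j(u-1)}{A_i(u)A_i(u-2)},
\]
where $A_i(u)$ is a monic polynomial of degree $m_i$ with coefficients in the commutative algebra generated by the $h_{j,p}$. For a GT-weight $\bS$, let $W_\bS(M)\subset M$ be the generalized eigenspace on which each $A_i(u)$ has eigenvalue $\prod_{s\in S_i}(u-s)$.

On $W_\bS(M)$, the coefficient of $u^{\mu_i-1}$ in $h_i(u)$ has eigenvalue $2\sum_{s\in S_i}s-\sum_{j\sim i}\sum_{s\in S_j}s$, plus a constant independent of $\bS$. Therefore $W_\bS(M)$ has $\fh$-weight
\begin{equation}\label{eq:weight}
\frac12\sum_{i\in I}\sum_{s\in S_i}s\,\alpha_i+\zeta_0,\qquad\text{with }\zeta_0\in\fh^*\text{ independent of }\bS .
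\end{equation}

\subsection{The equivalence of categories}\label{ss:equiv}

The parity KLRW algebra $P=P^\bR_\mu$ of \cite{KTWWY} is a finite-dimensional algebra of diagrams with red and black strands. We need only the following description of its idempotents.

Given a GT-weight $\bS$, draw a vertical red strand for each entry of $\bR$, and a vertical black strand labelled $i$ for each entry of $S_i$. Arrange them from left to right in weakly increasing order of these entries, putting red before black in case of a tie. Ties between black strands may be broken in any way. This diagram is an idempotent $e(\bS)\in P$. By the definition of $P$, it is zero if its rightmost strand is black.

Let $e_{\cyc}$ be the sum of the vertical diagrams in which all black strands lie to the left of all red strands. Then $e_{\cyc}Pe_{\cyc}$ is the cyclotomic KLR algebra $R^\lambda_\nu$ \cite[Proposition~5.31]{Web}. The summand of $e_{\cyc}$ whose black labels spell $\bfi$ is the standard idempotent $e(\bfi)\in R^\lambda_\nu$.

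We state the equivalence with the sign conventions of \cite[Section~5.5]{LL}.

\begin{theorem}[{\cite[Theorems~1.2 and~5.2]{KTWWY}}]\label{thm:KTWWY}
There is an equivalence $\Theta$ from $\cO^\lambda_\mu(\bR)$ to the category of finite-dimensional $P$-modules. Every object $M$ is the direct sum of the spaces $W_\bS(M)$ over all GT-weights $\bS$, and
\[
\dim W_\bS(M)=\frac{1}{\sigma(\bS)}\dim e(\bS)\Theta(M).
\]
\end{theorem}

Put $\Theta_{\cyc}(M)=e_{\cyc}\Theta(M)$, which is an $R^\lambda_\nu$-module. For a finite-dimensional $R^\lambda_\nu$-module $L$, the categorification map $\gamma$ of \cite{KL} is characterized by $\langle e_{i_d}\cdots e_{i_1},\gamma(L)\rangle=\dim e(\bfi)L$. Thus \eqref{eq:Dbar} becomes
\begin{equation}\label{eq:DbarKLR}
\DbarM(\gamma(L))=\varsigma\Big(\sum_{\bfi\in\Seq(\nu)}\dim e(\bfi)L\cdot\DbarP_\bfi\Big).
\end{equation}

\subsection{The character as a Riemann sum}

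\begin{theorem}\label{thm:right}
For every object $M$ of $\cO^\lambda_\mu(\bR)$, one has
\[
\varsigma(\achi(M))=\DbarM\big(\gamma(\Theta_{\cyc}(M))\big).
\]
\end{theorem}

\begin{proof}
Put $L=\Theta_{\cyc}(M)$ and $\nu!=\prod_im_i!$, and fix one word $(j_1,\dots,j_d)\in\Seq(\nu)$. For $q\in\Z^d$, let $\bS(q)$ be the GT-weight whose $i$-th multiset is $\{2q_k+\pi_i\;;\;j_k=i\}$. Set
\[
w(q)=\dim e(\bS(q))\Theta(M).
\]
The fibres of $q\mapsto\bS(q)$ are the orbits of $\prod_i\mathfrak S_{m_i}$, so each GT-weight $\bS$ arises from exactly $\nu!/\sigma(\bS)$ points $q$. By Theorem \ref{thm:KTWWY} and \eqref{eq:weight}, there is a $\zeta\in\fh^*$ such that
\begin{equation}\label{eq:sum}
\chi(M)=\frac{e^\zeta}{\nu!}\sum_{q\in\Z^d}w(q)\,e^{q_1\alpha_{j_1}+\dots+q_d\alpha_{j_d}} .
\end{equation}

For $x\in\R^d$ with distinct coordinates, let $\bfi(x)$ be the word obtained by listing the letters $j_k$ in increasing order of $x_k$. Choose an integer $c>0$ such that all entries of $\bR$ lie in $(-c,c)$. The description of $e(\bS)$ in Section \ref{ss:equiv} gives:
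\begin{enumerate}
\item[(a)] $0\leq w(q)\leq\dim\Theta(M)$ for all $q$;
\item[(b)] $w(q)=0$ if some $q_k\geq c$;
\item[(c)] $w(q)=\dim e(\bfi(q))L$ if the $q_k$ are distinct and all at most $-c$.
\end{enumerate}

Fix $h\in\fh_+$ and put $a=(\alpha_{j_1}(h),\dots,\alpha_{j_d}(h))\in\R_{>0}^d$. Take integer parts coordinatewise. Each cube $\{x\;;\;\lfloor nx\rfloor=q\}$ has volume $n^{-d}$, so \eqref{eq:sum} gives
\[
n^{-d}\chi(M)(h/n)=\frac{e^{\zeta(h)/n}}{\nu!}\int_{\R^d}w(\lfloor nx\rfloor)\,e^{a\cdot\lfloor nx\rfloor/n}\,dx .
\]
By (a) and (b), the integrand vanishes outside $(-\infty,c)^d$, and on that set it is bounded by the integrable function $\dim\Theta(M)\,e^{a\cdot x}$.

Let $x$ have distinct non-zero coordinates, and let $n\to\infty$. If some $x_k$ is positive, the integrand tends to $0$ by (b). If all $x_k$ are negative, it tends to $\dim e(\bfi(x))L\cdot e^{a\cdot x}$ by (c). Dominated convergence yields
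\[
\achi(M)(h)=\frac1{\nu!}\int_{\R^d_{<0}}\dim e(\bfi(x))L\cdot e^{a\cdot x}\,dx .
\]
Cut the orthant into $d!$ cones according to the order of the coordinates. Each word $\bfi\in\Seq(\nu)$ is the value of $\bfi(x)$ on exactly $\nu!$ of them. Over any one of these, the integral of $e^{a\cdot x}$ is
\[
\int_{y_1<\dots<y_d<0}e^{y_1\alpha_{i_1}(h)+\dots+y_d\alpha_{i_d}(h)}\,dy=\DbarP_\bfi(h),
\]
as one sees by integrating over $y_1$, then over $y_2$, and so on. Hence
\[
\achi(M)=\sum_{\bfi\in\Seq(\nu)}\dim e(\bfi)L\cdot\DbarP_\bfi
\]
on $\fh_+$. Both sides are rational functions (the left one by Theorem \ref{thm:left}), so they are equal. Now compare with \eqref{eq:DbarKLR}.
\end{proof}

\begin{example}
Take $\fg=\mathfrak{sl}_2$ with its vertex even, and let $\lambda=2\varpi$, $\mu=-\lambda$ and $\bR=\{0,0\}$. Then $d=2$, and $P=R^\lambda_{2\alpha}$ is the algebra of $2\times2$ matrices. For the simple object $M$, the function $w$ equals $2$ when $q_1,q_2<0$ and vanishes elsewhere. By \eqref{eq:sum},
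\[
\chi(M)=\frac{e^{\zeta-2\alpha}}{(1-e^{-\alpha})^{2}},\qquad\text{so}\qquad\achi(M)=\frac1{\alpha^{2}}=2\cdot\frac{1}{\alpha\cdot2\alpha}.
\]
This agrees with the equivariant multiplicity of $\overline{\Gr^\lambda}\cap S_-^\mu$, which is an affine plane with both weights equal to $-\alpha$.
\end{example}

\section{Assembling the diagram}\label{sec:main}

\begin{theorem}\label{thm:main}
The diagram \eqref{eq:main} commutes for every dominant weight $\lambda$, every weight $\mu$ of $V(\lambda)$ and every integral set of parameters $\bR$ of level $\lambda$.
\end{theorem}

\begin{proof}
The left half is Theorem \ref{thm:left}, and the right half is Theorem \ref{thm:right}.
\end{proof}

The functor $\Theta_{\cyc}$ is an equivalence followed by truncation by an idempotent. Therefore every simple $R^\lambda_\nu$-module $L$ is isomorphic to $\Theta_{\cyc}(M)$ for a simple object $M$, unique up to isomorphism. Write $\CC(M)=\sum_Zn_{L,Z}[Z]$. The coefficients are lengths, so they are non-negative integers. This recovers the formulation of the theorem in \cite[Section~2.3]{LL}.

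\begin{corollary}
The dual canonical basis vector $\gamma(L)$ and the MV basis vectors $\psi_\lambda[Z]$ satisfy
\[
\DbarM(\gamma(L))=\sum_Zn_{L,Z}\,\DbarM(\psi_\lambda[Z]).
\]
\end{corollary}

\begin{remark}
It is conjectured in \cite[Section~6.1]{LL} that $\psi_\lambda\circ\CC=\gamma\circ\Theta_{\cyc}$ holds before $\DbarM$ is applied. Since $\DbarM$ is not injective in general, this is stronger than Theorem \ref{thm:main}, and we do not prove it here.
\end{remark}

\begin{thebibliography}{KTWWY}

\bibitem[BKK]{BKK} P.~Baumann, J.~Kamnitzer and A.~Knutson, \emph{The Mirkovi\'c--Vilonen basis and Duistermaat--Heckman measures}, with an appendix by A.~Dranowski, J.~Kamnitzer and C.~Morton-Ferguson, Acta Math. \textbf{227} (2021), 1--101.

\bibitem[Bri]{Bri} M.~Brion, \emph{Equivariant Chow groups for torus actions}, Transform. Groups \textbf{2} (1997), 225--267.

\bibitem[CG]{CG} N.~Chriss and V.~Ginzburg, \emph{Representation theory and complex geometry}, Birkh\"auser, Boston, 1997.

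\bibitem[FKPRW]{FKPRW} M.~Finkelberg, J.~Kamnitzer, K.~Pham, L.~Rybnikov and A.~Weekes, \emph{Comultiplication for shifted Yangians and quantum open Toda lattice}, Adv. Math. \textbf{327} (2018), 349--389.

\bibitem[Jos]{Jos} A.~Joseph, \emph{On the variety of a highest weight module}, J. Algebra \textbf{88} (1984), 238--278.

\bibitem[KLLPW]{KLLPW} J.~Kamnitzer, A.~Labelle, A.~Leroux-Lapierre, T.~Pinet and A.~Weekes, \emph{Category $\cO$ for truncated shifted Yangians and the bi-infinite Bott--Samelson variety}, arXiv:2607.04480 (2026).

\bibitem[KPW]{KPW} J.~Kamnitzer, K.~Pham and A.~Weekes, \emph{Hamiltonian reduction for affine Grassmannian slices and truncated shifted Yangians}, Adv. Math. \textbf{399} (2022), 108281.

\bibitem[KTWWY]{KTWWY} J.~Kamnitzer, P.~Tingley, B.~Webster, A.~Weekes and O.~Yacobi, \emph{On category $\cO$ for affine Grassmannian slices and categorified tensor products}, Proc. Lond. Math. Soc. (3) \textbf{119} (2019), 1179--1233.

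\bibitem[KWWY]{KWWY} J.~Kamnitzer, B.~Webster, A.~Weekes and O.~Yacobi, \emph{Lie algebra actions on module categories for truncated shifted Yangians}, Forum Math. Sigma \textbf{12} (2024), e18.

\bibitem[KL]{KL} M.~Khovanov and A.~Lauda, \emph{A diagrammatic approach to categorification of quantum groups I}, Represent. Theory \textbf{13} (2009), 309--347.

\bibitem[Knu]{Knu} A.~Knutson, \emph{A Littelmann-type formula for Duistermaat--Heckman measures}, Invent. Math. \textbf{135} (1999), 185--200.

\bibitem[Kry]{Kry} V.~Krylov, \emph{Integrable crystals and restriction to Levi via generalized slices in the affine Grassmannian}, Funktsional. Anal. i Prilozhen. \textbf{52} (2018), no.~2, 40--65; arXiv:1709.00391.

\bibitem[LL]{LL} A.~Leroux-Lapierre, \emph{Category $\cO$ and asymptotic characters}, arXiv:2507.16215 (2025).

\bibitem[MV]{MV} I.~Mirkovi\'c and K.~Vilonen, \emph{Geometric Langlands duality and representations of algebraic groups over commutative rings}, Ann. of Math. (2) \textbf{166} (2007), 95--143.

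\bibitem[Ros]{Ros} W.~Rossmann, \emph{Equivariant multiplicities on complex varieties}, Ast\'erisque \textbf{173--174} (1989), 313--330.

\bibitem[VV]{VV} M.~Varagnolo and E.~Vasserot, \emph{Canonical bases and KLR-algebras}, J. Reine Angew. Math. \textbf{659} (2011), 67--100.

\bibitem[Web]{Web} B.~Webster, \emph{Knot invariants and higher representation theory}, Mem. Amer. Math. Soc. \textbf{250} (2017), no.~1191.

\end{thebibliography}

\end{document}
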